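# The realization problems of Steenrod and Cooke, up to finite index

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every homotopy action of a higher rank lattice on a finite complex with finite fundamental group becomes a genuine action on a subgroup of finite index. This fails for $\mathbb Z^3$. We also prove that, up to finite index, Steenrod's Moore space problem has a positive answer for every group.

Let $X$ be a finite connected complex, $\operatorname{aut}(X)$ its monoid of self-equivalences, and $E(X)=\pi_0\operatorname{aut}(X)$. A *homotopy action* of a group $\Gamma$ is a homomorphism $\rho:\Gamma\to E(X)$. It is *realizable* if it is induced by a cellular action of $\Gamma$ on some complex homotopy equivalent to $X$; that complex need not be finite. Cooke [Co] showed that this amounts to lifting $B\Gamma\to BE(X)$ to $B\operatorname{aut}(X)$, and that lifts need not exist.

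An older question of Steenrod asks whether a given $\Gamma$-module is the homology of a Moore space with a $\Gamma$-action. Arnold [A] answered it positively for groups of prime order. Carlsson [Ca] found counterexamples for $\mathbb Z/p\times\mathbb Z/p$; see also [BH]. So the group $GL_r(\mathbb Z)$ cannot in general act on a Moore space with its standard representation as homology.

For infinite groups one can ask whether the obstructions vanish on a subgroup of finite index. Rationally much is known. Sullivan [S] and Wilkerson [W] proved that $E(X)$ is arithmetic up to finite groups when $X$ is simply connected. Triantafillou [T] treated finite fundamental groups, working equivariantly on the universal cover; see also [BKK]. Oprea [O] and Berglund and Zeman [BZ] used reductive quotients to rectify homotopy actions on rational models. In particular, by [BZ], the rational cohomology of the reductive arithmetic quotient of $E(X)$ splits off that of $B\operatorname{aut}(X)$.

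These results do not control torsion obstructions, and there is no formal reason for them to die in finite covers. For example, $SL_n(\mathbb Z)$ with $n\ge3$ is not good in Serre's sense [GJZ]: it has cohomology classes of positive degree, with finite coefficients, that survive on every subgroup of finite index. We show that the realization obstructions can nevertheless be removed.

Call $\Gamma$ *completely reducible* if all its finite-dimensional representations over $\mathbb Q$ are semisimple. By Margulis [M, IX.6.15], this holds for irreducible lattices in connected semisimple Lie groups of real rank at least two, with finite centre and no compact factors. Examples are $SL_n(\mathbb Z)$ for $n\geq3$ and $Sp_{2g}(\mathbb Z)$ for $g\ge 2$.

**Theorem 1.** *Let $X$ be a finite connected complex with finite fundamental group. Every homotopy action of a completely reducible group on $X$ is realizable on a subgroup of finite index.*

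For Moore spaces no hypothesis on the group is needed.

**Theorem 2.** *Let $\Gamma$ be any group, $M$ a $\Gamma$-module that is finitely generated over $\mathbb Z$, and $n\ge2$. Then a subgroup of finite index in $\Gamma$ acts on a Moore space of type $(M,n)$, inducing the given action on $M$.*

Theorem 2 is a case of a general result on homology representations (Theorem 4). The method also gives an integral form of the splitting in [BZ] (Theorem 5). Theorem 6 shows that the hypothesis of Theorem 1 cannot be dropped.

## Proofs

The argument has two parts. First we make an arithmetic group act strictly on a Postnikov section of $X$. For this we use nilpotent quotients of Kan's loop group, as Wilkerson [W] did. Then we restrict to a Levi factor, whose arithmetic subgroups have bounded dimension, and lift the action to $X$.

Write $\pi=\pi_1X$, and let $\widetilde X$ be the universal cover. Put $H=H_*(\widetilde X;\mathbb Q)$ and $b=\dim H$. Let $E_*(X)=\pi_0\operatorname{aut}_*(X)$ be the group of based self-equivalences. It acts on $H$, and it surjects onto $E(X)$ with finite kernel. We model $X$ by a finite reduced simplicial set of dimension at most $d$, with $d\geq 2$.

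Let $P$ be the $k$th Postnikov section of $X$, with $k>d$. Restriction gives $\operatorname{Map}_*(P,P)\simeq\operatorname{Map}_*(X,P)$, and $X\to P$ is $(k+1)$-connected. Hence

$$B\operatorname{aut}_*(X)\to B\operatorname{aut}_*(P)\quad\text{is }(k-d+2)\text{-connected.}\tag{1}$$

In particular $E_*(P)=E_*(X)$.

We use the following standard facts about linear algebraic groups over $\mathbb Q$, not necessarily connected; see [Bo], [Mo], [Se].

* **(F1)** Every such group is $\mathbf U\rtimes\mathbf R$, where $\mathbf U$ is its unipotent radical. If $A$ is an arithmetic subgroup, then $(A\cap\mathbf U)(A\cap\mathbf R)$ has finite index in $A$. Arithmeticity is preserved by isomorphisms and by intersection with algebraic subgroups.
* **(F2)** A finitely generated Zariski dense group of rational points of a unipotent group is arithmetic and contains a congruence subgroup.
* **(F3)** A subgroup of $GL_n(\mathbb Q)$ acts semisimply if and only if its Zariski closure has trivial unipotent radical.

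By (F3) and induction of representations, complete reducibility passes to quotients, to subgroups of finite index, and to extensions with finite kernel.

**Theorem 3.** *For every $k>d$ there are a linear algebraic $\mathbb Q$-group $\mathbf G$, a Zariski dense arithmetic subgroup $A$, and a based simplicial action of $A$ on a model of $P$, such that:*

*(a) the induced homomorphism $\varepsilon:A\to E_*(X)$ has image of finite index;*

*(b) the action of $A$ on $H$ extends to a morphism $h:\mathbf G\to GL(H)$ with unipotent kernel.*

*Proof.* **Step 1: the model.** Let $G$ be Kan's loop group of $X$ [K]. It is a free simplicial group with finitely many nondegenerate generators, all in degrees less than $d$. Based homotopy classes of self-maps of $X$ correspond to homotopy classes of endomorphisms of $G$.

Let $K=\ker(G\to\pi_0G=\pi)$. This simplicial group is connected and of finite rank in each degree. It is free, by the Schreier process with a transversal chosen in degree $0$. Moreover $\pi_i(K_{\rm ab})=\widetilde H_{i+1}(\widetilde X;\mathbb Z)$.

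By Curtis's theorem [Cu], the connectivity of the lower central term $\gamma_cK$ tends to infinity with $c$. Choose $c\geq2$ such that $\gamma_cK$ is $k$-connected, and put
$$N=G/\gamma_cK .$$
The $(k+1)$-coskeleton of the classifying complex $\overline WN$ is a model of $P$. So the group $\mathcal A$ of automorphisms of $N$ over $\pi$ acts on $P$, and we obtain $\varepsilon:\mathcal A\to E_*(X)$.

Each $\alpha\in\mathcal A$ is covered up to homotopy by an endomorphism of $G$ representing $\varepsilon(\alpha)$. Hence $\alpha$ and $\varepsilon(\alpha)$ induce the same map on $\pi_*(K_{\rm ab})$.

Since $G$ is its own $(d-1)$-skeleton, $\mathcal A$ is also the automorphism group over $\pi$ of the truncation of $N$ to degrees less than $d$. Indeed, a map of truncations over $\pi$ extends uniquely to a map $G\to N$, and this extension kills $\gamma_cK$.

**Step 2: lifting self-equivalences.** Let $I$ denote augmentation ideals, and put $D=\mathbb Z\pi\otimes_{\mathbb ZG}I_G$. There is an exact sequence of simplicial $\mathbb Z\pi$-modules
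$$0\to K_{\rm ab}\to D\xrightarrow{\ \partial\ } I_\pi\to0,$$
with $I_\pi$ constant. The Magnus embedding is a natural isomorphism
$$G/\gamma_2K\;\cong\;\{(x,g)\in D\rtimes\pi:\ \partial x=g-1\}.\tag{2}$$
The normalized chain complex $C$ of $D$ is a finite complex of finitely generated free $\mathbb Z\pi$-modules. It has $H_0(C)=I_\pi$ and $H_i(C)=H_{i+1}(\widetilde X;\mathbb Z)$ for $i>0$.

Let $S$ be the ring of chain homotopy classes of endomorphisms of $C$. Its additive group is finitely generated. Since $\mathbb Q\pi$ is semisimple, we can write
$$C\otimes\mathbb Q=H_*(C\otimes\mathbb Q)\oplus C'$$
with $C'$ acyclic. Also, an element of $S$ is torsion exactly when it is zero on rational homology.

For $s\in S$ let $\sigma(s)=s_*\oplus0$, a chain endomorphism of $C\otimes\mathbb Q$. Choose $m\geq1$ that annihilates the torsion of $S$ and such that $\sigma(mS)$ preserves $C$.

A class $f\in E_*(X)$ inducing the identity on $\pi$ determines a unit $[f]\in S$. Those with $[f]\equiv1$ modulo $m^2S$ form a subgroup $E_1$ of finite index in $E_*(X)$. For $f\in E_1$ write $[f]=1+m^2s$, and put
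$$\varphi(f)=f_*\oplus \mathrm{id}_{C'}=1+m\,\sigma(ms).$$
Then $\varphi$ is a homomorphism from $E_1$ to the chain automorphisms of $C$. The homotopy class of $\sigma(ms)$ differs from $ms$ by a torsion element, so $\varphi(f)$ has class $[f]$.

Represent $f$ by an endomorphism of $G$. By Dold–Kan, $\varphi(f)$ is an automorphism of $D$ that is simplicially homotopic to the map induced by $f$. The homotopy commutes with $\partial$, because $I_\pi$ is constant. By (2), it gives a homotopy of homomorphisms $G\to G/\gamma_2K$.

The map $G\to G/\gamma_2K$ is a fibration and $G$ is cofibrant, so this homotopy lifts. Thus $f$ is homotopic to an endomorphism $f'$ of $G$ that induces the automorphism $\varphi(f)$ of $G/\gamma_2K$.

An endomorphism of a finitely generated nilpotent group that is onto on the abelianization is an automorphism. Therefore $f'$ induces an automorphism of $K/\gamma_cK$, and hence of $N$. We conclude that the group
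$$A_0=\{\alpha\in\mathcal A:\ \varepsilon(\alpha)\in E_1,\ \alpha\text{ induces }\varphi(\varepsilon(\alpha))\text{ on }G/\gamma_2K\}$$
maps onto $E_1$.

**Step 3: the algebraic group.** For $n<d$ put
$$J_n=\ker(\mathbb ZG_n\to\mathbb Z\pi),\qquad V_n=\mathbb ZG_n/J_n^c .$$
Since $K_n$ is free,
$$J_n^j/J_n^{j+1}\cong\mathbb Z\pi\otimes (K_n)_{\rm ab}^{\otimes j}.\tag{3}$$
So $V=\bigoplus_{n<d}V_n$ is free abelian of finite rank. By Magnus's theorem on dimension subgroups of free groups, $N_n$ embeds in the units of $V_n$. The ring $V_n$ is a quotient of $\mathbb ZN_n$ by an $\mathcal A$-invariant ideal, so $\mathcal A$ acts faithfully on $V$.

Let $\mathbf G$ be the Zariski closure of $A_0$ in $GL(V\otimes\mathbb Q)$. The reduced part of $H$ is an $\mathcal A$-subquotient of $\bigoplus_n (J_n/J_n^2)\otimes\mathbb Q$. This defines $h$.

An element $\alpha\in A_0$ acts on (3) by $1\otimes\varphi(\varepsilon(\alpha))^{\otimes j}$. This is a polynomial function of $h(\alpha)$, with value $1$ at $1$. By density, the same formula holds on $\mathbf G$. So $\ker h$ acts trivially on all the quotients (3), and is unipotent.

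Put $A=\mathcal A\cap\mathbf G(\mathbb Z)$. It contains $A_0$, so it is dense and (a) and (b) hold. It remains to show that $A$ has finite index in $\mathbf G(\mathbb Z)$.

Let $\mathbf U_n$ be the Zariski closure of $K_n/\gamma_cK_n$ in the unipotent group $1+(J_n/J_n^c)\otimes\mathbb Q$. The elements $r$ of $\mathcal A$ satisfy three closed conditions:

* they are ring automorphisms of each $V_n\otimes\mathbb Q$;
* they commute with faces and degeneracies;
* $r(g)g^{-1}\in\mathbf U_n$ for all $g\in N_n$.

Hence the elements of $\mathbf G$ satisfy them too. By (F2) there is $q\geq 1$ with
$$\mathbf U_n(\mathbb Q)\cap(1+qV_n)\subset K_n/\gamma_cK_n\qquad(n<d).$$
If $r\in\mathbf G(\mathbb Z)$ is congruent to $1$ modulo $q$, then $r(g)g^{-1}$ lies in this intersection for every $g\in N_n$. The same holds for $r^{-1}$. So $r$ is an automorphism over $\pi$ of the truncation of $N$, and $r\in A$ by Step 1. ∎

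We now put $\delta=b(b+1)/2$ and fix the data of Theorem 3 for $k=d+\delta$. The groups $A$ and $\mathbf G$ depend on $k$, but $\delta$ does not. This is what allows us to pass from $P$ to $X$.

**Lemma.** *Let $\Lambda\subset A$ be a subgroup on which $h$ is injective. Then there is a torsion-free subgroup $\Lambda'\subset\Lambda$ of finite index such that $\varepsilon|_{\Lambda'}$ is induced by a map $B\Lambda'\to B\operatorname{aut}_*(X)$. It is realized by a based action of $\Lambda'$ on a complex homotopy equivalent to $X$.*

*Proof.* The map $h$ embeds $\Lambda$ in $GL_b(\mathbb Z)$. Let $\Lambda'$ be its intersection with the congruence subgroup of level $3$. This group acts freely and properly on $GL_b(\mathbb R)/O(b)$, so $B\Lambda'$ can be taken of dimension $\delta$.

By (1), the map $B\Lambda'\to B\operatorname{aut}_*(P)$ given by the action lifts to $B\operatorname{aut}_*(X)$. The lift classifies a fibration with fibre $X$ and a section. Pull it back to the contractible space $E\Lambda'$, take an equivariant CW approximation, and collapse the section to a point. ∎

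*Proof of Theorem 1.* Let $B\subset \varepsilon(A)$ consist of the elements whose image in $E(X)$ lies in $\rho(\Gamma)$. It has finite index in an extension of $\rho(\Gamma)$ with finite kernel, so it is completely reducible.

Put $A'=\varepsilon^{-1}(B)$ and $\Delta=\ker\varepsilon$, with Zariski closures $\mathbf G'$ and $\mathbf U$. The group $\mathbf U$ lies in $\ker h$, so it is unipotent. The group $B=A'/\Delta$ has dense image in $\mathbf G'/\mathbf U$. By (F3), $\mathbf U$ is the unipotent radical of $\mathbf G'$. Write $\mathbf G'=\mathbf U\rtimes\mathbf R$.

The group $A\cap\mathbf U$ is finitely generated and nilpotent, so $\Delta$ is finitely generated. By (F2), $\Delta$ has finite index in $A\cap\mathbf U$. As $\Delta$ is normal in $A$, it follows from (F1) that $\Delta\,(A\cap\mathbf R)$ is a subgroup of finite index in $A\cap\mathbf G'$.

Put $\Lambda=A'\cap\mathbf R$. Since $\Delta\subset A'$, we have
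$$A'\cap\Delta\,(A\cap\mathbf R)=\Delta\Lambda .$$
So $\varepsilon$ maps $\Lambda$ isomorphically onto a subgroup of finite index in $B$.

The kernel of $h|_{\mathbf R}$ is a normal unipotent subgroup of $\mathbf R$, hence trivial. The Lemma therefore gives an action of a torsion-free subgroup $\Lambda'$. This subgroup injects into $E(X)$, and its image has finite index in $\rho(\Gamma)$. The preimage of that image in $\Gamma$ acts through $\Lambda'$ and realizes $\rho$. ∎

If only the action on homology is prescribed, a single representation has to be semisimple.

**Theorem 4.** *Let $X$ be as in Theorem 1. Let $L$ be a group of automorphisms of $H_*(\widetilde X;\mathbb Z)$, each induced by a based self-equivalence of $X$. If $L$ acts semisimply on $H$, then a subgroup of finite index in $L$ acts on a based complex homotopy equivalent to $X$, inducing the given action on $H_*(\widetilde X;\mathbb Z)$.*

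*Proof.* Let $e$ be the exponent of the torsion of $H_*(\widetilde X;\mathbb Z)$. Let $T$ be the group of automorphisms of $H_*(\widetilde X;\mathbb Z)$ congruent to the identity modulo $3e$. It has finite index in the full automorphism group, and it injects into $GL(H)$.

Passing to a subgroup of finite index preserves semisimplicity. So by Theorem 3(a) we may assume that $L\subset T$ and that $L$ is contained in the image of $A$.

Let $\mathbf L$ be the Zariski closure of $L$ in $GL(H)$. By (F3) and (F1),
$$h^{-1}(\mathbf L)=\ker h\rtimes\mathbf R,\qquad h:\mathbf R\xrightarrow{\ \cong\ }\mathbf L .$$
The elements of $A\cap\mathbf R$ that act through $T$ form an arithmetic subgroup of $\mathbf R$. Its image in $\mathbf L$ is arithmetic, so it contains a subgroup of finite index in $L$. Apply the Lemma to the preimage of that subgroup. The resulting action is the given one rationally, and hence also integrally, because $T$ injects into $GL(H)$. ∎

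*Proof of Theorem 2.* Let $X$ be a finite simply connected Moore complex of type $(M,n)$. Every automorphism of $M$ is induced by a based self-equivalence of $X$. The group $L=\operatorname{Aut}(M)$ acts semisimply on $M\otimes\mathbb Q$. By Theorem 4, a subgroup of finite index in $L$ acts as required. Take its preimage in $\Gamma$. ∎

Let $H^{ss}$ be the sum of the composition factors of the $E_*(X)$-module $H$, and let $\Gamma(X)$ be the image of $E_*(X)$ in $GL(H^{ss})$. For simply connected $X$ this is the reductive arithmetic quotient studied in [BZ].

**Theorem 5.** *For $X$ as in Theorem 1, the map $B\operatorname{aut}_*(X)\to B\Gamma(X)$ has a section over a finite cover. Over this cover it is split injective on cohomology with arbitrary local coefficients.*

*Proof.* The module $H^{ss}$ remains semisimple over the finite index subgroup $\varepsilon(A)$, hence over $\mathbf G$. The kernel of $\mathbf G$ on $H^{ss}$ is unipotent by Theorem 3(b), so it is the unipotent radical $\mathbf U$.

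Write $\mathbf G=\mathbf U\rtimes\mathbf R$. By (F1), $A\cap\mathbf R$ maps isomorphically onto a subgroup of finite index in $\Gamma(X)$. The Lemma gives the section. ∎

## A counterexample

Since $B\operatorname{aut}(X)\to BE(X)$ is $2$-connected, every homotopy action of $\mathbb Z$ or $\mathbb Z^2$ is realizable. In rank three there is an obstruction that survives on every subgroup of finite index. It shows that the semisimplicity hypotheses of Theorems 1 and 4 are needed.

**Theorem 6.** *There is a homotopy action of $\mathbb Z^3$ on a simply connected finite complex $X$ with the following property. No subgroup of finite index acts on a complex homotopy equivalent to $X$ with the same effect on rational cohomology.*

*Proof.* Consider the minimal Sullivan algebra $(\Lambda Z,d)$ with the following generators.

| generator | $a$ | $b$ | $c$ | $u$ | $v$ | $e_4$ | $e_3$ | $e_2$ | $e_1$ | $y_1$ | $y_2$ | $y_3$ |
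|---|---|---|---|---|---|---|---|---|---|---|---|---|
| degree | 100 | 110 | 130 | 209 | 239 | 345 | 475 | 585 | 685 | 799 | 879 | 1039 |
| $d$ | 0 | 0 | 0 | $ab$ | $bc$ | 0 | 0 | 0 | 0 | $a^8$ | $b^8$ | $c^8$ |

Its cohomology is finite-dimensional, so it is the model of a simply connected finite complex $X$. Define automorphisms $g_1,g_2,g_3$, each moving one generator:
$$g_1(e_1)=e_1+ae_2,\qquad g_2(e_2)=e_2+be_3,\qquad g_3(e_3)=e_3+ce_4 .$$
They commute up to homotopy, because $ab$ and $bc$ are exact and the $e_j$ generate a tensor factor with zero differential.

By [S, Theorem 10.3], $E(X)$ maps with finite kernel onto an arithmetic subgroup of the algebraic group of rational self-equivalences. The $g_i$ are unipotent, so suitable powers of them lift to $E(X)$. The lifts generate a finite-by-abelian group, so suitable further powers commute. This defines the homotopy action of $\mathbb Z^3$.

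Suppose that a subgroup of finite index acts as in the statement. Then for some $r\geq1$ there is an action of $\mathbb Z^3$ whose generators induce $g_1^r,g_2^r,g_3^r$ on cohomology.

The Borel construction fibres over the $3$-torus, with unipotent monodromy. By [H, Theorem 20.3], it has a relative Sullivan model
$$(\Lambda(t_1,t_2,t_3)\otimes\Lambda Z,\ D),\qquad D=d+\textstyle\sum_i t_i\theta_i+(\text{terms of higher order in the }t_i),$$
with $|t_i|=1$. Restricting to the $i$th circle shows that a cohomology class of $X$ is killed by $\theta_i$ exactly when it is fixed by $g_i^r$.

Put $R=\Lambda(a,b,c,u,v)$. The monomials of $R$ in the degrees we need are as follows.

| degrees | 98–100 | 108–110 | 128–130 | 207–210 | 237–240 | 338–340 |
|---|---|---|---|---|---|---|
| monomials | $a$ | $b$ | $c$ | $u,\ ab$ | $v,\ bc$ | $av,\ uc,\ abc$ |

The classes $a,b,c$ are fixed, so $Da=Db=Dc=0$. Then $D^2=0$ forces $Du=ab$ and $Dv=bc$. Thus $D=d$ on $R$.

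The degrees of $R$ are congruent to $0$, $8$ or $9$ modulo $10$. A product of two of the $e_j$, or any $y_i$, has degree greater than $686$. Hence
$$De_j=\sum_{l\ge j}\omega_{jl}\,e_l,\qquad \omega_{jl}\in\Lambda^{+}(t_1,t_2,t_3)\otimes R,$$
with every $\omega_{jl}$ of odd degree. The nilpotence condition on a relative Sullivan algebra gives $\omega_{jj}=0$.

For $j\le3$, the class of $e_j$ is fixed by $g_i^r$ exactly when $i\ne j$. Therefore
$$\omega_{12}=\kappa_1t_1a,\qquad\omega_{23}=\kappa_2t_2b,\qquad\omega_{34}=\kappa_3t_3c,\qquad \kappa_1\kappa_2\kappa_3\ne0 .$$

The equation $D^2e_j=0$ reads $D\omega_{jl}=\sum_m\omega_{jm}\omega_{ml}$. With the table of monomials, it gives
$$\omega_{13}=\kappa_1\kappa_2\,t_1t_2u+\cdots,\qquad \omega_{24}=\kappa_2\kappa_3\,t_2t_3v+\cdots,$$
where the omitted terms are linear in the $t_i$. So the coefficient of $t_1t_2t_3$ in
$$D\omega_{14}=\omega_{12}\omega_{24}+\omega_{13}\omega_{34}$$
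is $\kappa_1\kappa_2\kappa_3(av-uc)$, which is nonzero.

On the other hand, $\omega_{14}$ has degree $341$ and $R$ is zero in degree $338$. So $\omega_{14}$ has no $t_1t_2t_3$ term. Since $D=d$ on $R$, neither does $D\omega_{14}$. This is a contradiction. ∎
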